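\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\operatorname{code}}
\let\emptyset\varnothing

\begin{document}

\title{A triple exponential lower bound for the finite Hindman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05D40}

\begin{abstract}
The finite Hindman theorem is the ordered strengthening of Folkman's theorem: if $n \ge H(k,r)$ and the subsets of $[n]$ are $r$-coloured, then there are nonempty sets $B_1, \dots, B_k$, each lying entirely to the left of the next, all of whose unions have the same colour. A doubly exponential lower bound for $H(k,2)$ follows from the 2017 work of Balogh, Eberhard, Narayanan, Treglown and Wagner on Folkman's theorem. We gain a further exponential, showing that $H(k,2) \ge 2^{2^{2^{k/13}}}$ for all large $k$. We also show that $H(8,r)$ is at least doubly exponential in $r$, and that the Folkman numbers themselves satisfy $F(k,r) \ge 2^{c_k r^{\lceil \log_2 k \rceil}}$.
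\end{abstract}
\maketitle

\section{Introduction}
Schur's theorem on monochromatic solutions of $x+y=z$ has two classical extensions to sums with more terms. The first, due to Folkman, Rado and Sanders (see~\cite{grs}), is known as Folkman's theorem. It says that for all $k, r \in \N$, there is a least integer $F(k,r)$ such that if $n \ge F(k,r)$, then every $r$-colouring of $[n] = \{1, \dots, n\}$ admits a $k$-set $A$ whose nonempty subset sums all lie in $[n]$ and have the same colour. The second is Hindman's theorem~\cite{hindman}, which provides an infinite set $A$ with this property in any finite colouring of $\N$.

The finite form of Hindman's theorem is best stated for unions. For nonempty finite sets of integers $B$ and $B'$, we write $B < B'$ if $\max B < \min B'$. A \emph{block sequence} is a sequence $B_1 < B_2 < \dots < B_k$, and its \emph{unions} are the sets
\[ B_S = \bigcup_{i \in S} B_i, \qquad \emptyset \ne S \subset [k]. \]
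The \emph{Hindman number} $H(k,r)$ is the least $n$ such that every $r$-colouring of the nonempty subsets of $[n]$ admits a block sequence of length $k$ whose unions all have the same colour. Identifying integers with their sets of binary digits, we see that this is Folkman's theorem with one more requirement, usually called \emph{apartness}~\cite{cklz}: each element of $A$ must be divisible by a power of two that exceeds all the smaller elements of $A$.

Our subject is the rate of growth of these numbers. Taylor~\cite{taylor} gave a tower-type upper bound for $F(k,r)$. Combining his argument with Ramsey's theorem bounds $H(k,r)$ by a function in the class $\mathcal{E}^4$ of the Grzegorczyk hierarchy; see~\cite[Proposition~2.19]{dk}, and see~\cite{ms, tyros} for applications of this estimate. In the other direction, Balogh, Eberhard, Narayanan, Treglown and Wagner~\cite{bentw}, improving on a bound of Erd\H{o}s and Spencer~\cite{es}, proved that
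\begin{equation}\label{old}
F(k,2) \ge 2^{2^{k-1}/k}.
\end{equation}
Their colouring gives $x$ and $2x$ different colours, so it also rules out monochromatic sums with repeated summands. Colouring each set by the colour of its size therefore yields the same lower bound for $H(k,2)$. As far as we know, nothing better has been proved for the Hindman numbers.

It is worth recalling why this argument stops at two exponentials. It sorts the subsets of $[n]$ into about $n$ classes, in such a way that the unions of any block sequence that is still a threat meet exponentially many classes, and it then colours the classes at random. The classes that are met depend on just $k$ numbers, the sizes of the blocks, so a union bound succeeds as long as $n^k$ is smaller than about $2^{2^{k-1}}$. To gain another exponential in this way, one needs a rule with only $(\log n)^{O_k(1)}$ classes which still takes exponentially many values on the unions of a block sequence; all our logarithms are binary. We shall show that such a rule exists, and this gives our main result.

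\begin{theorem}\label{main}
There exists $k_0 \in \N$ such that for all $k \ge k_0$ and $r \ge 2$, we have
\[ H(k,r) \ge 2^{r^{2^{k/13}}}. \]
In particular, $H(k,2) \ge 2^{2^{2^{k/13}}}$ for all $k \ge k_0$.
\end{theorem}

In arithmetic terms, Folkman's theorem with apartness requires an interval of quadruply exponential length, even for two colours.

We also consider the opposite regime, in which $k$ is fixed and $r$ grows. Schur's argument shows that both $F(2,r)$ and $H(2,r)$ are at most $2^{O(r \log r)}$. For every fixed $k$, the best lower bounds that we know of in the literature are exponential in $r$. Here too, we gain an exponential for the Hindman numbers.

\begin{theorem}\label{colours}
For all $r \ge 2$, we have $H(8,r) > 2^{2^{r-1}-1}$.
\end{theorem}

For the Folkman numbers, Sanders~\cite{sanders} proved that $F(k,r) \le \exp(\exp(r^{O_k(1)}))$. Our last result shows that a Schur-type bound already fails for $k=3$, and that no bound of the form $\exp(O_k(r^C))$ can hold with $C$ independent of $k$.

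\begin{theorem}\label{folk}
For each $k \ge 2$, there exists $c_k > 0$ such that for all $r \in \N$, we have
\[ F(k,r) \ge 2^{c_k r^{\lceil \log k \rceil}}. \]
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{pf}, and Theorems~\ref{colours} and~\ref{folk} in Section~\ref{many}. Section~\ref{conc} describes what remains open.

\section{Proof of the main result}\label{pf}
It is convenient to replace $[n]$ by $\Omega = \{0, 1, \dots, 2^m-1\}$. We number binary digits from $1$, starting with the least significant. For distinct nonnegative integers $x$ and $y$, let $\delta(x,y)$ be the position of the most significant digit in which they differ, and set $\delta(x,x) = 0$. This is the function from the stepping-up lemma of Erd\H{o}s and Hajnal (see~\cite{grs}), and we need its two standard properties:
\begin{alignat}{2}
\delta(x,z) &= \max\{\delta(x,y), \delta(y,z)\} \qquad && \text{if } x \le y \le z, \label{A}\\
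\delta(x,y) &\ne \delta(y,z) && \text{if } x \le y < z. \label{B}
\end{alignat}
The \emph{reflection} of $X \subset \Omega$ is the set $X^* = \{2^m-1-x : x \in X\}$. Reflection reverses the order on $\Omega$ and preserves $\delta$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k \ge 6$ and $m \in \N$, and let $M = m+1$. For $y \in X \subset \Omega$, we define the \emph{address} of $y$ in $X$ to be
\[ a_X(y) = \{\delta(x,y) : x \in X,\ x < y\} \subset [m]. \]
If we picture $X$ as a set of leaves of a binary tree, then the address lists the heights at which the path to $y$ turns right, away from some other element of $X$. We call $y$ \emph{short} in $X$ if $|a_X(y)| \le k$. For a set $E = \{e_1 > e_2 > \dots > e_s\} \subset [m]$ with $0 \le s \le k$, we put
\[ \code(E) = \sum_{i=1}^{s} e_i M^{k-i}, \]
which is a nonnegative integer less than $M^k$. Finally, we record the first few power sums of the codes: let
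\[ \Phi(X) = \Bigl( \sum_{y \text{ short in } X} \code(a_X(y))^p \Bigr)_{p=0}^{k} \in \Z^{k+1}, \]
where $0^0 = 1$, and let $\Psi(X) = (\Phi(X), \Phi(X^*))$.

Our colouring will be a random function of $\Psi$. We must show that $\Psi$ takes many values on the unions of any block sequence, and that there are few possibilities for these values. We start by checking that codes respect the order on $X$.

\begin{claim}\label{order}
If $y < y'$ are both short in $X$, then $\code(a_X(y)) < \code(a_X(y'))$.
\end{claim}
\begin{proof}
Let $d = \delta(y,y')$. Then $d \in a_X(y')$, while $d \notin a_X(y)$ by~\eqref{B}. By~\eqref{A}, we have $\delta(x,y') \le d$ for $y \le x < y'$, and $\delta(x,y') = \max\{\delta(x,y), d\}$ for $x < y$. Hence, the two addresses have the same elements above $d$. It follows that in the first base $M$ digit where the two codes differ, that of $y'$ has the digit $d$ and that of $y$ has a smaller digit.
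\end{proof}

Call a block sequence $(U,V,W)$ \emph{rising} if
\[ \delta(\min U, \max U) < \delta(\min U, \max V) < \delta(\min U, \max W), \]
and \emph{falling} if $(W^*, V^*, U^*)$ is rising.

\begin{claim}\label{six}
Every block sequence $B_1 < \dots < B_6$ in $\Omega$ has a rising or falling subsequence of length three.
\end{claim}
\begin{proof}
Write $u(i,j) = \delta(\min B_i, \max B_j)$ for $i \le j$, and let $d = u(1,6)$. The elements of the six blocks agree in all digits above the $d$th. The $d$th digit is $0$ on an initial segment of these elements and $1$ on the rest, so it is either $0$ throughout the first three blocks or $1$ throughout the last three. Reflecting if necessary, we may assume the former. Then $u(i,j) < d = u(i,6)$ whenever $i \le j \le 3$.

If $u(i,i) < u(i,j)$ for some $i < j \le 3$, then $(B_i, B_j, B_6)$ is rising. Otherwise, for $i \in \{1,2\}$, we have $u(i,i) = u(i,3)$. Applying~\eqref{A} and~\eqref{B} to $\min B_i$, $\max B_i$ and $\max B_3$, we then get
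\[ u(i+1,3) \le \delta(\max B_i, \max B_3) < u(i,3). \]
Thus $u(3,3) < u(2,3) < u(1,3)$, which says that $(B_1, B_2, B_3)$ is falling.
\end{proof}

\begin{claim}\label{values}
The function $\Psi$ takes at least $2^{(k-5)/12}$ distinct values on the unions of any block sequence of length $k$ in $\Omega$.
\end{claim}
\begin{proof}
Apply Claim~\ref{six} to $\lfloor k/6 \rfloor$ disjoint groups of six consecutive blocks. At least half of the resulting triples are of the same kind. Since reflection merely exchanges the two components of $\Psi$, we may assume that our sequence contains blocks
\[ U_1 < V_1 < W_1 < U_2 < V_2 < W_2 < \dots < U_t < V_t < W_t, \]
where $t \ge (k-5)/12$ and each $(U_j, V_j, W_j)$ is rising. For $S \subset [t]$, consider the union
\[ X_S = \bigcup_{j=1}^{t} U_j \cup \bigcup_{j \in S} V_j. \]
We shall show that the $2^t$ vectors $\Phi(X_S)$ are distinct.

First, we show that the address of an element of $X_S$ does not depend on $S$. Write $z_j = \min U_j$. If $x \in U_i \cup V_i$ and $y \ge \max W_i$, then
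\[ \delta(z_i, x) \le \delta(z_i, \max V_i) < \delta(z_i, \max W_i) \le \delta(z_i, y), \]
so $\delta(x,y) = \delta(z_i,y)$ by~\eqref{A}. Consequently, for any $y \in X_S \cap (U_j \cup V_j)$, we have
\begin{equation}\label{addr}
a_{X_S}(y) = \{\delta(z_i, y) : i < j\} \cup a_{U_j \cup V_j}(y),
\end{equation}
and the right-hand side does not involve $S$.

Next, we show that each $V_j$ contains an element that is short in $X_{[t]}$. Let $y$ be the least element of $V_j$ with $\delta(z_j, y) > \delta(z_j, \max U_j)$; it exists because $(U_j, V_j, W_j)$ is rising. Every $x \in U_j \cup V_j$ with $x < y$ satisfies $\delta(z_j, x) < \delta(z_j, y)$, and so $\delta(x,y) = \delta(z_j,y)$ by~\eqref{A}. It follows from~\eqref{addr} that the address of $y$ has at most $j \le k$ elements.

Let $C_j$ be the set of codes of the addresses of those elements of $V_j$ that are short in $X_{[t]}$. These sets are nonempty, and by Claim~\ref{order}, distinct elements give distinct codes and $C_1 < C_2 < \dots < C_t$. By~\eqref{addr}, we have
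\[ \Phi(X_S) = \Phi(X_\emptyset) + \sum_{j \in S} \sum_{c \in C_j} (1, c, c^2, \dots, c^k). \]
Suppose now that $\Phi(X_S) = \Phi(X_{S'})$ with $S \ne S'$, and let $\epsilon_j = \mathbf{1}_S(j) - \mathbf{1}_{S'}(j)$. Then
\begin{equation}\label{moments}
\sum_{j=1}^{t} \epsilon_j \sum_{c \in C_j} q(c) = 0
\end{equation}
for every real polynomial $q$ of degree at most $k$. We finish with the usual argument behind Descartes' rule of signs. Whenever two successive nonzero terms $\epsilon_i$ and $\epsilon_j$ have opposite signs, choose a real number strictly between $\max C_i$ and $\min C_j$. The monic polynomial with these simple roots has degree less than $t \le k$, and either it or its negative has sign $\epsilon_j$ throughout $C_j$ for every $j$ with $\epsilon_j \ne 0$. For this polynomial, the left-hand side of~\eqref{moments} is positive, which is a contradiction.
\end{proof}

The \emph{pattern} of a block sequence $B_1 < \dots < B_k$ is the function $S \mapsto \Psi(B_S)$ on the nonempty subsets of $[k]$. Although there are at least exponentially many block sequences in terms of $m$, the number of patterns is only polynomial in $m$.

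\begin{claim}\label{patterns}
The block sequences of length $k$ in $\Omega$ have at most $M^{2(k+1)^7}$ distinct patterns.
\end{claim}
\begin{proof}
By reflection, it suffices to show that there are at most $M^{(k+1)^7}$ possibilities for the function $S \mapsto \Phi(B_S)$.

For $y \in B_i$, let $b(y) = a_{B_i}(y)$ and $e(y) = \delta(\min B_i, y)$. Note that $e(y) = \max b(y)$ unless $y = \min B_i$, in which case $e(y) = 0$ and $b(y) = \emptyset$. For $l < i$, let
\[ E_{l,i} = \{\delta(x, \min B_i) : x \in B_l\}. \]
If $x \in B_l$ and $y \in B_i$, then $\delta(x,y) = \max\{\delta(x, \min B_i), e(y)\}$ by~\eqref{A}. Hence, whenever $i \in S$ and $y \in B_i$, we have
\begin{equation}\label{split}
a_{B_S}(y) = b(y) \cup \bigcup_{l \in S,\ l < i} \{ e \in E_{l,i} : e > e(y) \}.
\end{equation}

Let $E'_{l,i}$ consist of the $k+1$ largest elements of $E_{l,i}$, or of all its elements if there are fewer. Suppose that we replace each $E_{l,i}$ by $E'_{l,i}$ in~\eqref{split}. This can change the right-hand side only if, for some relevant $l$, the set $E'_{l,i}$ has $k+1$ elements exceeding $e(y)$, and then the right-hand side has more than $k$ elements both before and after the change. We may therefore use the sets $E'_{l,i}$ when computing $\Phi(B_S)$. We may also ignore all $y$ with $|b(y)| > k$, since these are never short.

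Let $Z_i = \bigcup_{l < i} E'_{l,i}$, so that $|Z_i| \le k^2-1$. Define the \emph{type} of $y \in B_i$ to be the triple $(i,s,z)$, where $s = |b(y)| \le k$ and $z$ is the number of elements of $Z_i$ exceeding $e(y)$. There are at most $k^3(k+1)$ types. We record the following data: the sets $E'_{l,i}$ and, for each type and each $0 \le p \le k$, the sum of $\code(b(y))^p$ over all $y$ of that type.

These data determine $\Phi(B_S)$ for every $S$. Indeed, fix $S$ and a type $(i,s,z)$ with $i \in S$. Let $T$ be the set of those among the $z$ largest elements of $Z_i$ that lie in $E'_{l,i}$ for some $l \in S$ with $l < i$. If $|T| + s > k$, then no element of this type is short in $B_S$. Otherwise, every element $y$ of this type is short, and by~\eqref{split},
\[ \code(a_{B_S}(y)) = \code(T) + M^{-|T|} \code(b(y)). \]
By the binomial theorem, the contribution of this type to $\Phi(B_S)$ can be computed from the recorded sums.

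It remains to count the data. There are at most $M^{k+1}$ choices for each of the fewer than $k^2$ sets $E'_{l,i}$. By Claim~\ref{order}, the elements $y$ of any one type have distinct values of $\code(b(y))$, so each of the at most $k^3(k+1)^2$ recorded sums is a nonnegative integer less than $M^{k(k+1)}$. The claim follows, since
\[ k^2(k+1) + k^4(k+1)^3 \le (k+1)^7. \qedhere \]
\end{proof}

We now take $m = \lceil r^{2^{k/13}} \rceil$, so that $M \le r^{2^{k/13}+1}$. Give each value of $\Psi$ one of $r$ colours, independently and uniformly at random, and give each nonempty set $X \subset \Omega$ the colour of $\Psi(X)$. Whether the unions of a block sequence are monochromatic depends only on its pattern, and by Claim~\ref{values}, this happens for a given pattern with probability at most $r^{1-2^{(k-5)/12}}$. By Claim~\ref{patterns}, the expected number of monochromatic patterns is at most
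\[ r^{2(k+1)^7 (2^{k/13}+1)} \cdot r^{1-2^{(k-5)/12}}, \]
which is less than $1$ once $k$ exceeds an absolute constant. Some colouring thus has no monochromatic pattern, and so $H(k,r) > 2^m$, as required.
\end{proof}

\section{Many colours}\label{many}
The colourings in this section are explicit. The first one sums a statistic over the gaps of a set, an idea used by Blass, Hirst and Simpson~\cite{bhs} to study the logical strength of Hindman's theorem.

\begin{proof}[Proof of Theorem~\ref{colours}]
Let $m = 2^{r-1}-1$, define $\Omega$ as before, and write $\oplus$ for digitwise addition modulo $2$. For $X = \{x_1 < \dots < x_s\} \subset \Omega$, let
\[ \Theta(X) = \delta(x_1,x_2) \oplus \dots \oplus \delta(x_{s-1},x_s) \quad \text{and} \quad \tau(X) = \delta(x_1,x_s), \]
where $\Theta(X) = 0$ if $s=1$. Both numbers have at most $r-1$ binary digits, and both are invariant under reflection. We give $X$ the colour $\delta(\Theta(X), \tau(X)) \in \{0, 1, \dots, r-1\}$.

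Suppose that all the unions of $B_1 < \dots < B_8$ have colour $e$. If $e \ge 1$, then let $\pi(a) = \lfloor a/2^{e-1} \rfloor$ and $\epsilon = 1$; if $e = 0$, then let $\pi(a) = a$ and $\epsilon = 0$. In either case, $\pi$ is nondecreasing and respects $\oplus$, and every union $X$ satisfies
\begin{equation}\label{defect}
\pi(\Theta(X)) = \pi(\tau(X)) \oplus \epsilon.
\end{equation}
Let $d = \delta(\min B_1, \max B_8)$. As in the proof of Claim~\ref{six}, we may assume after reflecting that the $d$th digit is $0$ throughout the first four blocks, so that $\delta(x, \max B_8) = d$ for every $x$ in these blocks.

Write $t_i = \pi(\tau(B_i))$ and $g_{i,j} = \pi(\delta(\max B_i, \min B_j))$, and fix $1 \le i < j \le 4$. The sets $B_i \cup B_j \cup B_8$ and $B_j \cup B_8$ have the same value of $\tau$, namely $d$, so by~\eqref{defect}, they have the same value of $\pi \circ \Theta$. This means that $\pi(\Theta(B_i)) \oplus g_{i,j} = 0$, which has two consequences. First, applying~\eqref{defect} to $B_i$ gives
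\begin{equation}\label{gap}
g_{i,j} = t_i \oplus \epsilon.
\end{equation}
Second, $\pi(\Theta(B_i \cup B_j)) = \pi(\Theta(B_j))$, whence $\pi(\tau(B_i \cup B_j)) = t_j$ by~\eqref{defect}. By~\eqref{A}, this gives $t_i \le t_j$ and $g_{i,j} \le t_j$.

For $i \in \{1,2\}$, we now have
\[ t_{i+1} \le g_{i,i+2} = g_{i,i+1} \le t_{i+1}, \]
where the first inequality comes from~\eqref{A} and the equality from~\eqref{gap}. Thus $t_2 = t_1 \oplus \epsilon$ and $t_3 = t_2 \oplus \epsilon = t_1$. As $t_1 \le t_2 \le t_3$, it follows that $\epsilon = 0$. But then $\pi$ is the identity, and~\eqref{gap} says that $\delta(\max B_1, \min B_2) = \delta(\min B_1, \max B_1)$, contradicting~\eqref{B}.
\end{proof}

Our second colouring is based on Rankin's iteration~\cite{rankin} of the construction of Behrend~\cite{behrend}, which gives the lower bound $2^{c_k (\log r)^{\lceil \log k \rceil}}$ for the van der Waerden numbers (see~\cite{fh}). In that setting, preventing carries in $D$ digits takes exponentially many colours in $D$. A set of subset sums is anchored at $0$, and we shall see that linearly many colours then suffice.

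\begin{proof}[Proof of Theorem~\ref{folk}]
Fix $k \ge 2$, and let $\eta = 2^{-k-1}$ and $Q = 2^{2k+3}$. A real function $P$ on the subsets of $[k]$ has \emph{degree at most $d$} if it is a polynomial of degree at most $d$ in the $k$ indicator variables. By M\"obius inversion, this holds if and only if
\begin{equation}\label{degree}
\sum_{S \subset T} (-1)^{|S|} P(S) = 0 \quad \text{for all } T \subset [k] \text{ with } |T| > d.
\end{equation}
A \emph{$d$-cube} is a function $P$ of degree at most $d$ with $P(\emptyset) = 0$ and $P(S) \in \N$ for all $S \ne \emptyset$. We call a colouring of $[N]$ \emph{$d$-good} if there is no $d$-cube whose values on nonempty sets all lie in $[N]$ and have the same colour. The subset sums of a $k$-set form a $1$-cube, so it is enough to find $1$-good colourings.

\begin{claim}\label{step}
Let $1 \le d < k$ and $D \in \N$, let $L \ge 3$ be odd, and let $N = (L^D-1)/2$.
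\begin{enumerate}
\item If $L = 3$, then $[N]$ has a $d$-good colouring with $QD$ colours.
\item If $[DL^2]$ has a $2d$-good colouring $\chi$ with $\rho$ colours, then $[N]$ has a $d$-good colouring with $\rho + QD$ colours.
\end{enumerate}
\end{claim}
\begin{proof}
Each integer $0 \le x \le N$ has a unique expansion $x = \sum_{i=0}^{D-1} x_i L^i$ with integer digits $|x_i| < L/2$. Call $x$ \emph{small} if $|x_i| \le \eta L$ for all $i$, and \emph{large} otherwise.

Partition $\R/\Z$ into $Q$ arcs of length $1/Q$. Given a large $x$, let $i$ be least with $|x_i| > \eta L$, and colour $x$ by the pair consisting of $i$ and the arc containing $x/L^{i+1}$. This uses at most $QD$ colours. Modulo $1$, we have $x/L^{i+1} = (x_i + \theta)/L$ with $|\theta| < 1/2$, so writing $\|\cdot\|$ for the distance to the nearest integer, we get
\begin{equation}\label{far}
\|x/L^{i+1}\| \ge (|x_i| - 1/2)/L > \eta/2.
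\end{equation}
Suppose that a $d$-cube $P$ is monochromatic in one of these colours, with index $i$, and let $\alpha_S = P(S)/L^{i+1}$. Taking $T = [k]$ in~\eqref{degree}, we see that $\sum_{S \ne \emptyset} (-1)^{|S|+1} \alpha_S = 0$. The signs in this sum add up to $1$ and all the $\alpha_S$ with $S \ne \emptyset$ lie in one arc, so $\|\alpha_{\{1\}}\| \le 2^k/Q = \eta/4$. This contradicts~\eqref{far}. When $L = 3$, every element of $[N]$ is large, so we have proved the first assertion.

For the second, colour each small $x \in [N]$ by $\chi(\sum_i x_i^2)$, using $\rho$ new colours. Suppose that a $d$-cube $P$ is monochromatic in one of these, and let $P_i(S)$ be the $i$th digit of $P(S)$. For $T \subset [k]$ with $|T| > d$, the integers $y_i = \sum_{S \subset T} (-1)^{|S|} P_i(S)$ satisfy $\sum_i y_i L^i = 0$ and $|y_i| \le 2^k \eta L < L$, so they all vanish. Hence, each $P_i$ has degree at most $d$. It follows that $\sum_i P_i^2$ is a $2d$-cube that is monochromatic under $\chi$, which is a contradiction.
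\end{proof}

Let $s = \lceil \log k \rceil - 1$, so that $2^s < k$, and let $D = \lfloor r/((s+1)Q) \rfloor$. Since $F(k,r) \ge 2$ and we are free to decrease $c_k$, we may assume that $D \ge 8$. Set $b = \lfloor D/4 \rfloor$ and, for $0 \le j \le s$, let $L_j = 3^{b^{s-j}}$ and $N_j = (L_j^D-1)/2$. As $3D \le 3^{D/2}$, for $1 \le j \le s$, we have
\[ D L_{j-1}^2 \le D L_j^{D/2} \le L_j^D/3 \le N_j. \]
By Claim~\ref{step} and downward induction on $j$, the interval $[N_j]$ has a $2^j$-good colouring with $(s-j+1)QD$ colours. Taking $j = 0$, we conclude that
\[ F(k,r) > N_0 \ge 2^{D b^s} \ge 2^{(D/8)^{s+1}}, \]
and the result follows.
\end{proof}

\section{Conclusion}\label{conc}
We close with two remarks. First, we have not improved the bound~\eqref{old} for the two-colour Folkman numbers, and we have not determined their order of growth. The proof of Theorem~\ref{main} depends on the blocks being ordered: without apartness, one block could be interleaved with another so that none of its elements is short, and Claim~\ref{values} would have no reason to hold.

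Second, the tower height of $H(k,2)$ remains unknown. We made no attempt to optimise the constant $1/13$. A more interesting question is whether the passage from subsets of $\Omega$ to their addresses can be iterated, as in the stepping-up lemma, to give a tower-type lower bound. Our argument does not do this, because the addresses in $X_S$ contain a fixed part, coming from the blocks $U_j$, which is interleaved with the part that varies, so they do not again form the unions of a block sequence.

\begin{thebibliography}{99}

\bibitem{bentw}
J.~Balogh, S.~Eberhard, B.~Narayanan, A.~Treglown and A.~Z.~Wagner, \emph{An improved lower bound for Folkman's theorem}, Bull. Lond. Math. Soc. \textbf{49} (2017), 745--747.

\bibitem{behrend}
F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

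\bibitem{bhs}
A.~R.~Blass, J.~L.~Hirst and S.~G.~Simpson, \emph{Logical analysis of some theorems of combinatorics and topological dynamics}, Contemp. Math. \textbf{65} (1987), 125--156.

\bibitem{cklz}
L.~Carlucci, L.~A.~Ko{\l}odziejczyk, F.~Lepore and K.~Zdanowski, \emph{New bounds on the strength of some restrictions of Hindman's theorem}, arXiv:1701.06095.

\bibitem{dk}
P.~Dodos and V.~Kanellopoulos, \emph{Ramsey theory for product spaces}, Mathematical Surveys and Monographs, vol.~212, American Mathematical Society, 2016.

\bibitem{es}
P.~Erd\H{o}s and J.~Spencer, \emph{Monochromatic sumsets}, J. Combin. Theory Ser. A \textbf{50} (1989), 162--163.

\bibitem{fh}
J.~Fox and Z.~Hunter, \emph{Three-color van der Waerden numbers grow super-exponentially}, arXiv:2606.02541.

\bibitem{grs}
R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, 1990.

\bibitem{hindman}
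N.~Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{ms}
S.~Mohsenipour and S.~Shelah, \emph{On finitary Hindman numbers}, arXiv:1806.04917.

\bibitem{rankin}
R.~A.~Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

\bibitem{sanders}
T.~Sanders, \emph{Bootstrapping partition regularity of linear systems}, arXiv:1904.07581.

\bibitem{taylor}
A.~D.~Taylor, \emph{Bounds for the disjoint unions theorem}, J. Combin. Theory Ser. A \textbf{30} (1981), 339--344.

\bibitem{tyros}
K.~Tyros, \emph{Primitive recursive bounds for the finite version of Gowers' $c_0$ theorem}, arXiv:1401.8073.

\end{thebibliography}

\end{document}
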